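\documentclass[draftcls,onecolumn,romanappendices]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}

\newcommand{\bv}{\boldsymbol{v}}
\newcommand{\bu}{\boldsymbol{u}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\bX}{\boldsymbol{X}}
\newcommand{\Eo}{E_0}
\newcommand{\Es}{E_{\mathrm{s}}}
\newcommand{\ECs}{E_{\mathrm{J}}^{\mathrm{Cs}}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Qc}{\mathcal{Q}}
\newcommand{\Qs}{\mathsf{Q}}

\begin{document}

\title{A Short Derivation of the Source-Channel Error Exponent using Message-Dependent Decoding Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper gives a short proof of the theorem of Tauste Campo \emph{et al.} that two classes of source messages, each with its own product distribution, attain Csisz\'ar's exponent for joint source-channel coding. Every message receives a decoding score with a prescribed mean, and one use of Markov's inequality bounds the error probability of each message separately. The concave hull in the exponent then appears because the smaller of two numbers is at most their weighted geometric mean. The resulting bound holds at every block length with no prefactor.
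\end{abstract}

\section{Introduction}

In joint source-channel coding, it can pay to draw the codewords of likely and unlikely messages from different distributions. Gallager \cite[Prob.~5.16]{Gall68} analyzed the ensemble with one product distribution. Csisz\'ar \cite{Csis80} obtained an exponent that can be larger by giving each source type its own codeword composition. Tauste Campo, Vazquez-Vilar, Guill\'en i F\`abregas, Koch and Martinez \cite{TVGKM14} showed that two product distributions are enough, the choice between them being made by a threshold on the probability of the message.

Their proof analyzes the maximum a posteriori (MAP) decoder directly. It first controls the confusions between every pair of classes, and then optimizes the partition. We analyze instead an auxiliary decoder for which the bound on one message does not involve the codeword distributions of the others. Each message can then take whichever distribution suits it better, and nothing remains to be optimized. We recover in this way all the achievability results of \cite{TVGKM14}, namely its Theorems~1 and~2 and its Corollary~1, for the same ensembles and with smaller constants. The proofs invoke no earlier coding theorem.

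Section~\ref{sec:model} fixes the notation, and Section~\ref{sec:previous} describes the earlier proofs and the ideas that we borrow. The results are stated and discussed in Section~\ref{sec:main}, and Section~\ref{sec:conclusions} closes the paper. The appendices contain the proofs.

\section{System Model and Definitions}\label{sec:model}

A message $\bv\in\mathcal{V}^k$, with $\mathcal{V}$ finite, has probability $P^k(\bv)=\prod_{j=1}^k P(v_j)$. Messages of probability zero play no role and are deleted. The codeword $\bx(\bv)\in\mathcal{X}^n$ is sent over the channel $W^n(\by|\bx)=\prod_{j=1}^n W(y_j|x_j)$, whose alphabets $\mathcal{X}$ and $\mathcal{Y}$ are discrete. The MAP decoder outputs a maximizer of $P^k(\bv)W^n(\by|\bx(\bv))$. For every codebook, it has the least error probability $\epsilon$ among all decoders.

For a random codebook, $\bar\epsilon$ denotes the ensemble average of $\epsilon$. Some codebook always satisfies $\epsilon\le\bar\epsilon$, so it suffices to bound $\bar\epsilon$. When $k\to\infty$ and $k/n\to t$, an exponent $E$ is \emph{achievable} if there are codes with $\epsilon\le e^{-nE+o(n)}$.

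For $\rho\in[0,1]$ and a distribution $Q$ on $\mathcal{X}$, Gallager's functions are
\begin{align}
\Es(\rho,P)&\triangleq(1+\rho)\log\sum_v P(v)^{\frac{1}{1+\rho}},\\
\Eo(\rho,W,Q)&\triangleq-\log\sum_y\Bigl(\sum_x Q(x)W(y|x)^{\frac{1}{1+\rho}}\Bigr)^{1+\rho}.
\end{align}
Both are finite and non-negative. The second formula also defines $\Eo(\rho,W^n,\Qs)$ for any distribution $\Qs$ on $\mathcal{X}^n$. For a product distribution it gives $\Eo(\rho,W^n,Q^n)=n\Eo(\rho,W,Q)$. For a set of messages $\Ac^{(i)}$, we put
\begin{equation}
\Es^{(i)}(\rho,P^k)\triangleq(1+\rho)\log\sum_{\bv\in\Ac^{(i)}}P^k(\bv)^{\frac{1}{1+\rho}}.
\end{equation}

Given a set $\Qc$ of distributions on $\mathcal{X}$, the concave hull of $\max_{Q\in\Qc}\Eo(\rho,W,Q)$ on $[0,1]$ is, as in \cite{TVGKM14},
\begin{equation}\label{eq:hull}
\bar\Eo(\rho,W,\Qc)\triangleq\max\bigl\{\lambda\Eo(\rho_1,W,Q_1)+(1-\lambda)\Eo(\rho_2,W,Q_2)\bigr\}.
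\end{equation}
The maximum is over $Q_1,Q_2\in\Qc$ and $\rho_1,\rho_2,\lambda\in[0,1]$ with $\lambda\rho_1+(1-\lambda)\rho_2=\rho$. We drop $\Qc$ from the notation when it contains all distributions. Like \cite{TVGKM14}, we take maxima to be attained, which is automatic if $\Qc$ is finite, or if $\mathcal{X}$ is finite and $\Qc$ contains all distributions.

\section{Previous Work: The Exponent and Its Proofs}\label{sec:previous}

With all codewords drawn from $Q^n$, Gallager's bound \cite[Prob.~5.16]{Gall68} reads
\begin{equation}\label{eq:gallager}
\bar\epsilon\le\exp\bigl(k\Es(\rho,P)-n\Eo(\rho,W,Q)\bigr),\qquad\rho\in[0,1].
\end{equation}
Csisz\'ar \cite{Csis80} used the method of types to prove a theorem on unequal error protection, and then averaged over the source types. Zhong, Alajaji and Campbell \cite{Zhong06} showed that his exponent can be written as
\begin{equation}\label{eq:csiszar}
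\ECs=\max_{\rho\in[0,1]}\bigl\{\bar\Eo(\rho,W)-t\Es(\rho,P)\bigr\}.
\end{equation}
We take \eqref{eq:csiszar} as the definition of $\ECs$. This exponent is optimal whenever the rate that minimizes Csisz\'ar's sphere-packing bound lies above the critical rate of the channel \cite{Csis80}.

The derivation of \eqref{eq:csiszar} in \cite{TVGKM14} has three stages. First, the union bound for $N$ classes is split into $N^2$ terms, each with its own parameter, and these are decoupled by H\"older's inequality. Second, the functions $\Es^{(i)}$ of a threshold partition are bounded piecewise in $\rho$. Third, a max--min problem over three parameters and the threshold is solved by equalizing the exponents of the two classes. Later work has treated separate channel codes for each class \cite{Boch16}, maximum mutual information decoding \cite{MoeiniMMI} and expurgation \cite{MoeiniEx}. The last two papers use classes that are unions of type classes. One-shot source-channel bounds for general decoding metrics appear in \cite{Elkayam26}.

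Our argument uses several known ideas. The plan of protecting messages unequally and then averaging is Csisz\'ar's. The closest decoder that we know is that of Shkel, Tan and Draper \cite[Th.~6]{Shkel15}, which maximizes an information density with a class-dependent bias. We replace the information density by its tilted version, which was used with Markov's inequality for a single codeword distribution in \cite{Martinez11,Scarlett14}; see also \cite{Lomnitz12} for the untilted case. The step $\min\{1,z\}\le z^\rho$ is Gallager's, and the weights in Appendix~\ref{app:two} are those of Campbell's source coding theorem \cite{Campbell65}. What we add is to let the tilt of the metric, as well as its normalization, vary with the message, and to read the concave hull off the resulting bound one message at a time.

\section{A Message-Wise Bound for Joint Source-Channel Coding}\label{sec:main}

\subsection{Main Results}

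All the results follow from one bound, in which every message has its own weight, parameter and codeword distribution.

\begin{lem}\label{lem:message}
Assign to each message $\bv$ a weight $\pi(\bv)>0$, a parameter $\rho_{\bv}\in[0,1]$ and a distribution $\Qs_{\bv}$ on $\mathcal{X}^n$, where $\sum_{\bv}\pi(\bv)\le1$. If the codewords are drawn independently, that of $\bv$ from $\Qs_{\bv}$, then
\begin{equation}\label{eq:message}
\bar\epsilon\le\sum_{\bv}P^k(\bv)\,\pi(\bv)^{-\rho_{\bv}}\,e^{-\Eo(\rho_{\bv},W^n,\Qs_{\bv})}.
\end{equation}
\end{lem}
\begin{IEEEproof}
The argument is in Appendix~\ref{app:message}.
\end{IEEEproof}

Thus $\bv$ obeys Gallager's bound for a channel code with $1/\pi(\bv)$ codewords, whatever distributions the other messages use. One choice of weights gives the bound for an arbitrary partition.

\begin{thm}\label{thm:partition}
Partition the messages into classes $\Ac^{(1)},\dots,\Ac^{(N)}$. Draw the codewords independently, those of class $i$ from a distribution $\Qs_i$ on $\mathcal{X}^n$. Then
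\begin{equation}\label{eq:partition}
\bar\epsilon\le N\sum_{i=1}^N\exp\Bigl(-\max_{\rho_i\in[0,1]}\bigl\{\Eo(\rho_i,W^n,\Qs_i)-\Es^{(i)}(\rho_i,P^k)\bigr\}\Bigr),
\end{equation}
where empty classes contribute zero.
\end{thm}
\begin{IEEEproof}
The weights are given in Appendix~\ref{app:partition}.
\end{IEEEproof}

This is \cite[Th.~1]{TVGKM14} with its factor $(3N-1)/2$ reduced to $N$. Neither Lemma~\ref{lem:message} nor Theorem~\ref{thm:partition} uses the product form of $P^k$ or $W^n$, so both hold for sources and channels with memory.

A second choice of weights gives the two-class theorem. For $\gamma\in[0,1]$, consider the partition
\begin{equation}\label{eq:threshold}
\Ac^{(1)}=\bigl\{\bv:P^k(\bv)<\gamma^k\bigr\},\qquad
\Ac^{(2)}=\bigl\{\bv:P^k(\bv)\ge\gamma^k\bigr\}.
\end{equation}
A \emph{threshold ensemble} for a pair $\{Q,Q'\}$ consists of such a $\gamma$ and of $Q_1,Q_2\in\{Q,Q'\}$. Its codewords are independent, and those of class $i$ are drawn from $Q_i^n$.

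\begin{thm}\label{thm:two}
Let $Q$ and $Q'$ be distributions on $\mathcal{X}$.
\begin{enumerate}
\item[(a)] For all $k$, $n$ and $\rho\in[0,1]$, some threshold ensemble for $\{Q,Q'\}$ satisfies
\begin{equation}\label{eq:finite}
\bar\epsilon\le\exp\bigl(k\Es(\rho,P)-n\bar\Eo(\rho,W,\{Q,Q'\})\bigr).
\end{equation}
\item[(b)] If $k/n\to t$, then a threshold ensemble for $\{Q,Q'\}$, with $\gamma$, $Q_1$ and $Q_2$ independent of $k$, achieves the exponent
\begin{equation}\label{eq:exponent}
\max_{\rho\in[0,1]}\bigl\{\bar\Eo(\rho,W,\{Q,Q'\})-t\Es(\rho,P)\bigr\}.
\end{equation}
\end{enumerate}
\end{thm}
\begin{IEEEproof}
Appendix~\ref{app:two} derives both parts directly from Lemma~\ref{lem:message}.
\end{IEEEproof}

Part (b) is \cite[Th.~2]{TVGKM14}. Now let $\rho$ attain the maximum in \eqref{eq:csiszar}, and let $Q,Q'$ be the two distributions that attain $\bar\Eo(\rho,W)$ in \eqref{eq:hull}. For this pair, $\bar\Eo(\rho,W,\{Q,Q'\})=\bar\Eo(\rho,W)$. Theorem~\ref{thm:two} therefore gives the following form of \cite[Cor.~1]{TVGKM14}.

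\begin{cor}\label{cor:csiszar}
A threshold ensemble for a suitable pair of distributions achieves $\ECs$. If $k=tn$, it can be chosen so that $\bar\epsilon\le e^{-n\ECs}$.
\end{cor}

\subsection{Comparison with the Original Proof}

None of the three stages described in Section~\ref{sec:previous} is needed for Theorem~\ref{thm:two}. There are no cross-class terms, because the scores of all competing messages have total mean at most one, whichever classes they belong to. The functions $\Es^{(i)}$ never appear, because the source enters through a single sum over all messages. The threshold is not optimized either: it is the point at which a message's preference between the two distributions changes.

The bound \eqref{eq:finite} is \eqref{eq:gallager} with $\Eo$ replaced by its concave hull. It is therefore at least as strong as Gallager's bound for $Q$ or $Q'$ at every block length. The converse in \cite[Th.~3]{TVGKM14}, which shows that these ensembles have no larger exponent, is a separate result that we neither use nor reprove.

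\subsection{Example: a binary source}

Let $P(1)=p\in(0,1/2)$. Then $P^k(\bv)$ decreases with the Hamming weight of $\bv$, so the classes in \eqref{eq:threshold} are a Hamming ball about the all-zero message and its complement. The 6-input 4-output channel in \cite[Sec.~IV-C]{TVGKM14} is paired with such a source, with $p=0.028$ and $t=2$. It is shown there that $\ECs$ is the optimal exponent and exceeds Gallager's. For this system, Corollary~\ref{cor:csiszar} gives $\bar\epsilon\le e^{-n\ECs}$ for every $n$ and $k=2n$. The estimates in \cite{TVGKM14} lead to $5e^{-n\ECs}$, the sum of two terms that each carry the factor $5/2$.

\section{Conclusions}\label{sec:conclusions}

Normalizing the decoding score of each message by its own ensemble mean separates the random-coding analysis into one bound per message. The partition bound and the two-class theorem of \cite{TVGKM14} then correspond to two choices of weights. The same argument shows that Csisz\'ar's exponent is attained with no subexponential loss.

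\appendices

\section{Proof of Lemma~\ref{lem:message}}\label{app:message}

Let $\bX_{\bv}$ be the random codeword of $\bv$, and let $s_{\bv}=1/(1+\rho_{\bv})$. Define the score
\begin{equation}
S_{\bv}(\by)\triangleq\pi(\bv)\,\frac{W^n(\by|\bX_{\bv})^{s_{\bv}}}{g_{\bv}(\by)},
\qquad
g_{\bv}(\by)\triangleq\sum_{\bx}\Qs_{\bv}(\bx)W^n(\by|\bx)^{s_{\bv}},
\end{equation}
with $S_{\bv}(\by)=0$ if $g_{\bv}(\by)=0$. By construction, $\mathbb{E}[S_{\bv}(\by)]\le\pi(\bv)$ for every fixed $\by$. Since MAP decoding is optimal for each codebook, it suffices to bound the error probability of a decoder that outputs a message of largest score.

Suppose that $\bv$ is sent. Condition on its codeword $\bx$ and on the output $\by$, where $\Qs_{\bv}(\bx)W^n(\by|\bx)>0$. Then $S_{\bv}(\by)$ is a constant $\sigma>0$, while the other codewords keep their original distributions. An error requires
\begin{equation}
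\sum_{\bu\ne\bv}S_{\bu}(\by)\ge\sigma,
\end{equation}
and the sum on the left has mean at most $\sum_{\bu}\pi(\bu)\le1$. By Markov's inequality, the conditional error probability is at most $\min\{1,1/\sigma\}\le\sigma^{-\rho_{\bv}}$.

We average over $(\bx,\by)$ and use $1-s_{\bv}\rho_{\bv}=s_{\bv}$ to obtain
\begin{align}
\Pr\{\text{error}\mid\bv\text{ sent}\}
&\le\pi(\bv)^{-\rho_{\bv}}\sum_{\by}g_{\bv}(\by)^{\rho_{\bv}}\sum_{\bx}\Qs_{\bv}(\bx)W^n(\by|\bx)^{1-s_{\bv}\rho_{\bv}}\\
&=\pi(\bv)^{-\rho_{\bv}}\sum_{\by}g_{\bv}(\by)^{1+\rho_{\bv}}
=\pi(\bv)^{-\rho_{\bv}}e^{-\Eo(\rho_{\bv},W^n,\Qs_{\bv})}.
\end{align}
Averaging over $\bv$ gives \eqref{eq:message}.

\section{Proof of Theorem~\ref{thm:partition}}\label{app:partition}

Fix $\rho_1,\dots,\rho_N\in[0,1]$. For $\bv\in\Ac^{(i)}$, take $\rho_{\bv}=\rho_i$, $\Qs_{\bv}=\Qs_i$ and
\begin{equation}
\pi(\bv)=\frac{P^k(\bv)^{\frac{1}{1+\rho_i}}}{NZ_i},\qquad
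Z_i\triangleq\sum_{\bu\in\Ac^{(i)}}P^k(\bu)^{\frac{1}{1+\rho_i}}.
\end{equation}
Each non-empty class has total weight $1/N$, so Lemma~\ref{lem:message} applies. For such a class,
\begin{equation}
\sum_{\bv\in\Ac^{(i)}}P^k(\bv)\pi(\bv)^{-\rho_i}=N^{\rho_i}Z_i^{1+\rho_i}\le Ne^{\Es^{(i)}(\rho_i,P^k)}.
\end{equation}
Substituting into \eqref{eq:message} and choosing the best $\rho_i$ for each class gives \eqref{eq:partition}.

\section{Proof of Theorem~\ref{thm:two}}\label{app:two}

\emph{Part (a).} Choose $Q_1,Q_2\in\{Q,Q'\}$ and $\rho_1,\rho_2,\lambda$ that attain \eqref{eq:hull}, labeled so that $\rho_1\le\rho_2$. With $E_i\triangleq\Eo(\rho_i,W,Q_i)$ and $\bar E\triangleq\bar\Eo(\rho,W,\{Q,Q'\})$, we have
\begin{equation}
\rho=\lambda\rho_1+(1-\lambda)\rho_2,\qquad\bar E=\lambda E_1+(1-\lambda)E_2.
\end{equation}
Take the weights
\begin{equation}
\pi(\bv)=\frac{P^k(\bv)^{\frac{1}{1+\rho}}}{Z},\qquad
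Z\triangleq\sum_{\bu}P^k(\bu)^{\frac{1}{1+\rho}}=e^{\frac{k\Es(\rho,P)}{1+\rho}}.
\end{equation}
A message that uses $(\rho_i,Q_i^n)$ contributes $P^k(\bv)b_i(\bv)$ to \eqref{eq:message}, where
\begin{equation}\label{eq:b}
b_i(\bv)\triangleq\pi(\bv)^{-\rho_i}e^{-nE_i}.
\end{equation}
Put $\bv$ in class 1 if $b_1(\bv)<b_2(\bv)$, and in class 2 otherwise. Since $\min\{b_1,b_2\}\le b_1^{\lambda}b_2^{1-\lambda}$, Lemma~\ref{lem:message} yields
\begin{equation}\label{eq:key}
\bar\epsilon\le\sum_{\bv}P^k(\bv)\min_{i=1,2}b_i(\bv)
\le e^{-n\bar E}\sum_{\bv}P^k(\bv)\pi(\bv)^{-\rho}
=e^{-n\bar E}Z^{1+\rho},
\end{equation}
which is \eqref{eq:finite}.

To see that the classes have the form \eqref{eq:threshold}, note that $b_1(\bv)<b_2(\bv)$ is equivalent to
\begin{equation}\label{eq:rule}
\frac{\rho_2-\rho_1}{1+\rho}\Bigl(\frac1k\log P^k(\bv)-\Es(\rho,P)\Bigr)<\frac nk\,(E_1-E_2).
\end{equation}
As $\rho_1\le\rho_2$, this says that $P^k(\bv)<\gamma^k$ for some $\gamma\in[0,\infty]$, which depends on $k$ and $n$ only through $n/k$. If $\gamma>1$, every message uses $Q_1$. The same ensemble is then described by $\gamma=0$ with the two labels exchanged, so we may take $\gamma\in[0,1]$.

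\emph{Part (b).} Let $\rho$ attain the maximum in \eqref{eq:exponent}, and suppose that $t>0$. Form the classes as above, but with $n$ replaced by $k/t$ in \eqref{eq:b}. Then $n/k$ becomes $1/t$ in \eqref{eq:rule}, so the threshold and the assignment of distributions do not depend on $k$.

The replacement changes each $\log b_i(\bv)$ by at most $\delta\triangleq|n-k/t|\max\{E_1,E_2\}=o(n)$. Hence the class $i$ chosen for $\bv$ satisfies $b_i(\bv)\le e^{2\delta}\min\{b_1(\bv),b_2(\bv)\}$, and the steps in \eqref{eq:key} give
\begin{equation}
\bar\epsilon\le e^{k\Es(\rho,P)-n\bar E+2\delta}=e^{-n(\bar E-t\Es(\rho,P))+o(n)}.
\end{equation}

If $t=0$, then \eqref{eq:exponent} is the largest value of $\Eo(\rho,W,Q_1)$ over $\rho\in[0,1]$ and $Q_1\in\{Q,Q'\}$. We may then take $\rho_1=\rho_2$ and $Q_1=Q_2$ in part (a), which gives $\gamma=0$ for every $k$, and \eqref{eq:finite} proves the claim.

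\end{document}
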